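\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[subsection]
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\wt{\widetilde}

\begin{document}

\begin{center}
{\LARGE\bf Disjoint facets of hyperbolic\\ \smallskip
Coxeter polytopes of finite volume\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12cm}{\small{\bf Abstract.}
We show that a hyperbolic Coxeter polytope of finite volume and of
dimension greater than $17$ always has two disjoint facets. The bound is
sharp, and nothing is assumed about the angles or the vertices. Above
dimension $21$ the two facets can be chosen to have no common point at
infinity either.}
\end{center}

\section{Introduction.}

A convex polytope in $\H^d$ is a Coxeter polytope if each of its dihedral
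angles has the form $\pi/m$. All polytopes in this paper have finite volume.
It is not known in which dimensions Coxeter polytopes exist.
R.~Borcherds~\cite{Bo} found one in dimension $21$. The upper bound $995$ of
M.~Prokhorov~\cite{P1} and A.~Khovanskij~\cite{Kh} has been lowered in recent
preprints to $81$ by L.~Guo and F.~Zheng~\cite{GZ} and to $57$ by
A.~Kolpakov~\cite{Ko}.

Two facets of a Coxeter polytope either intersect in $\H^d$, or are
{\it parallel} (meet only at infinity), or {\it diverge}. In the last two
cases we call them {\it disjoint}. A.~Felikson and P.~Tumarkin~\cite{FT}
classified the polytopes without disjoint facets that are compact or, more
generally, {\it simple}, which means that every vertex, finite or ideal, lies
in exactly $d$ facets. They have $d\le4$ in the compact case and $d\le9$ in
the simple case.

Non-simple polytopes without disjoint facets have been treated under
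restrictions on the angles. Prokhorov~\cite{P2} classified those with angles
$\pi/2$ and $\pi/3$; they exist up to dimension $17$. N.~Bredon~\cite{Br}
extended the classification by allowing the angle $\pi/6$. For arbitrary
angles we know of no bound better than the general ones above. Our main
result is the sharp bound.

\bigskip\noindent
{\bf Theorem~A.} {\it Let $P$ be a hyperbolic Coxeter $d$-polytope of finite
volume. If $d>17$ then $P$ has a pair of disjoint facets.}

\bigskip\noindent
The theorem fails for $d=17$. The chamber of the even unimodular lattice of
signature $(17,1)$ has finite volume, and its diagram is a tree with $19$
nodes and simple edges only~\cite{V3}. In terms of groups, Theorem~A says
that every cofinite reflection group in $\H^d$, $d>17$, splits as a
nontrivial amalgam.

The main obstacle is the angle $\pi/4$, since in its presence the group need
not be arithmetic. We remove this obstacle by the following result, in which
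parallel facets are allowed.

\bigskip\noindent
{\bf Theorem~B.} {\it Let $P$ be a hyperbolic Coxeter $d$-polytope of finite
volume with no pair of divergent facets. If $d>17$ then the reflection group
of $P$ is arithmetic, and $d$ is $18$, $19$ or $21$. In particular, every
hyperbolic Coxeter polytope of finite volume and dimension greater than $21$
has a pair of divergent facets.}

\bigskip\noindent
We do not decide whether the three exceptional dimensions of Theorem~B occur,
and we do not list the polytopes of dimension at most $17$.

Section~\ref{prelim} collects facts on diagrams, cusps and lattices.
Section~\ref{tools} studies Galois conjugation of a diagram.
Section~\ref{proof} contains the proofs, first of Theorem~B and then of
Theorem~A. No computer calculations are used. As in~\cite{FT}, we argue by
induction over faces; the use of faces in this subject goes back to Borcherds
and D.~Allcock~\cite{Al}. Computing angles from a cusp is the method
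of~\cite{P2,Br}. Searching a genus of lattices for a forbidden cusp is the
method of E.~Vinberg~\cite{V4} and F.~Esselmann~\cite{Es}.

\section{Preliminaries.}\label{prelim}

\subsection{Coxeter diagrams and faces.}

Let $P$ be a Coxeter polytope in $\H^d\subset V=\R^{d,1}$ with diagram
$\Sigma$. We identify a node with the outer normal $x$ of the facet, scaled so
that $(x,x)=2$, and a subdiagram with its set of nodes. The {\it weight} of a
pair of nodes is $w(x,y)=-(x,y)$. It equals $2\cos(\pi/m)$ for the angle
$\pi/m$, equals $2$ for parallel facets (a bold edge), and exceeds $2$ for
divergent facets (a dotted edge). An edge is {\it simple} if its weight is $1$
and {\it multiple} if its weight is $\sqrt2$ or $\sqrt3$. A subdiagram is
{\it semidefinite} if all its components are elliptic or parabolic, and
{\it indefinite} otherwise. We write $G_2$ for an edge of weight $\sqrt3$.
The following facts are standard~\cite{V2}.

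\medskip\noindent
{\bf 1.} The diagram $\Sigma$ is connected. Elliptic subdiagrams $T$
correspond to faces $P(T)$ of codimension $|T|$. The closed cone $K(T)$ over
$P(T)$ lies in the closed future cone. Let $N(T)$ be the set of nodes $y$ with
$T\cup y$ semidefinite; these are the facets meeting the closure of $P(T)$. If
$|T|<d$, then $N(T)$ spans $V$ and
$$K(T)=\{u\in V:\ (u,T)=0,\ (u,N(T))\le0\}.$$

\noindent
{\bf 2.} If $|T|\le d-2$, the facets of $P(T)$ are given by the nodes
$y\notin T$ with $T\cup y$ elliptic. Such a node is a {\it good neighbor} of
$T$ if it is joined to $T$. Let $T^\perp$ be the set of nodes orthogonal to
$T$. If $T$ has no good neighbors, then $P(T)$ is a Coxeter polytope with
diagram $T^\perp$.

\medskip\noindent
{\bf 3.} Ideal vertices correspond to parabolic subdiagrams of rank $d-1$,
which we call {\it cusps}. Every connected parabolic subdiagram is a component
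of a unique cusp, which consists of all nodes orthogonal to its null vector.

\medskip\noindent
{\bf 4.} An indefinite diagram contains a parabolic or a Lann\'er subdiagram.
A Lann\'er diagram with simple and multiple edges only has a multiple edge. If
it is a tree, it is a path with two multiple edges, at least one of weight
$\sqrt3$.

\medskip
The next lemma is a variant of an observation in~\cite{Br}.

\begin{lemma}\label{weights}
If $d\ge9$ and $\Sigma$ has no dotted edges, then $P$ is not compact and all
weights belong to $\{0,1,\sqrt2,\sqrt3,2\}$.
\end{lemma}

\begin{proof}
By~\cite[Th.~A]{FT}, a compact Coxeter polytope without dotted edges has
dimension at most $4$. So $P$ is not compact. Suppose there is an angle
$\pi/m$ with $m=5$ or $m\ge7$, and let $T$ be a maximal connected elliptic
subdiagram containing this edge. Then $|T|\le4$, and $T$ lies in no cusp. Hence
$P(T)$ is a compact Coxeter polytope of dimension at least $5$ with diagram
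$T^\perp$, a contradiction.
\end{proof}

\subsection{Cusps.}\label{cusps}

Assume that all weights are as in Lemma~\ref{weights}. Let $\Pi$ be a cusp with
components $\Pi_1,\dots,\Pi_k$; it is {\it simple} if $k=1$. Let
$\delta_i=\sum_{t\in\Pi_i}a_tt$ be the null vector of $\Pi_i$ with $\min a_t=1$.
A node with $a_t=1$ is {\it special}. The vectors $\delta_i$ are proportional,
and $\Pi$ spans $\delta_1^\perp$. Therefore
\begin{equation}\label{null}
(u,\Pi)\le0\ \text{ and }\ (u,\delta_1)=0\quad\text{imply}\quad u\in\R\delta_1.
\end{equation}

Put the ideal vertex at infinity in the upper half-space. The nodes of $\Pi$
become the walls of a product of simplices $C=\Delta_1\times\dots\times\Delta_k$.
Every other node $x$ becomes a hemisphere over a closed ball with center
$c_x\in C$ and radius $r_x$, and we call $x$ a {\it ball}. The balls cover $C$,
and two different balls satisfy
\begin{equation}\label{dist}
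|c_x-c_y|^2=r_x^2+r_y^2+w(x,y)\,r_xr_y\le(r_x+r_y)^2.
\end{equation}
Let $\bar t$ be the vertex of $\Delta_i$ opposite to the wall $t$. A ball $x$
contains the vertex $(\bar t_1,\dots,\bar t_k)$ if and only if
$x\cup(\Pi\setminus\{t_1,\dots,t_k\})$ is semidefinite.

Let $T\subset\Pi$ be elliptic with $|T|\le d-2$. The {\it floor} of $T$ is the
set of balls $x$ with $T\cup x$ elliptic. These balls are the non-vertical
facets of $P(T)$, so they cover the face of $C$ lying in the walls of $T$. If
$|T|\le d-3$ and the floor has several balls, then each of them is adjacent in
$P(T)$ to another one, that is, the two span an elliptic diagram together
with~$T$.

The {\it level} of a ball on $\Pi_i$ is
$\ell_i(x)=-(\delta_i,x)=\sum a_tw(x,t)$. It is either $1$ or at least $\sqrt2$,
and $\ell_i(x)/\ell_j(x)$ does not depend on $x$. When working in $\Delta_i$ we
use the {\it standard scale}, in which $r_x=\sqrt2/\ell_i(x)$ for all $x$. The
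projection of $c_x$ to $\Delta_i$ is
$$c_i(x)=\ell_i(x)^{-1}\sum_{t\in\Pi_i}a_tw(x,t)\,\bar t.$$
If the origin is placed at $\bar v$, then
$\ell_i(x)c_i(x)=\sum_{t\ne v}w(x,t)\,\omega_t$, where $\{\omega_t\}$ is the
basis dual to $\Pi_i\setminus v$.

In the standard scale the squared distances between vertices are rational. We
number the nodes of $\wt B_n$ and $\wt C_n$ so that $\bar v_0=0$ and
$$\wt B_n:\ \bar v_1=e_1,\ \ \bar v_j=\tfrac12(e_1+\dots+e_j)\ (j\ge2);\qquad
\wt C_n:\ \bar v_j=\tfrac1{\sqrt2}(e_1+\dots+e_j).$$
The largest squared distance $\rho$ from a special vertex to a point of the
simplex is as follows:
$$\begin{array}{c|cccccccc}
&\wt A_n&\wt B_n,\wt D_n&\wt C_n&\wt E_6&\wt E_7&\wt E_8&\wt F_4&\wt G_2\\ \hline
\rho&\frac{\lfloor(n+1)^2/4\rfloor}{n+1}&\max(1,\frac n4)&\frac n2&\frac43&\frac32&1&1&\frac23
\end{array}$$
So $\rho\ge n/8$ for every type of rank $n$, and $\rho\ge n/4$ except for the
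types $\wt E_n$.

\begin{lemma}\label{slice}
Place the origin of $\Delta_1$ at a vertex $\bar v$, let $x$ be a ball, and put
$\xi=\ell_1(x)c_1(x)$.

{\rm(a)} Let $y\ne x$ be a ball containing the point obtained from $c_x$ by
replacing its first coordinate with $\bar v$, and put $\eta=\ell_1(y)c_1(y)$.
Then $|\xi|^2-2(\xi,\eta)\,\ell_1(x)/\ell_1(y)\ge2$.

{\rm(b)} If $x$ contains $\bar v\times C'$, where
$C'=\Delta_2\times\dots\times\Delta_k$, then $\dim C'\le8(2-|\xi|^2)$.
\end{lemma}

\begin{proof}
(a) The number $r_y^2$ is at least $|c_1(y)|^2$ plus the contribution of $C'$ to
$|c_x-c_y|^2$. So \eqref{dist} gives $|c_1(x)-c_1(y)|^2\ge r_x^2+|c_1(y)|^2$,
which is the claim.

(b) Put $q_i=\max_{p\in\Delta_i}\ell_i(x)^2|c_i(x)-p|^2$. Then
$|\xi|^2+\sum_{i\ge2}q_i\le2$, so it suffices to show that
$q_i\ge\frac18\dim\Delta_i$. We have $q_i\ge\rho_i$ if $c_i(x)$ is a special
vertex or if $\ell_i(x)\ge2$. One of these holds when $\Pi_i$ has no multiple
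edge. In the remaining cases $\ell_i(x)\ge\sqrt2$, so
$q_i\ge\rho_i/2\ge\frac18\dim\Delta_i$.
\end{proof}

\subsection{Lattices.}\label{lattices}

Lattices are integral, and we follow~\cite[Ch.~15]{CS}. We write $L(p)$ for $L$
with the form multiplied by $p$, and $U$ for the even unimodular lattice of
signature $(1,1)$. A {\it root} is a primitive vector of positive norm whose
reflection preserves the lattice. A {\it chamber} of a Lorentzian lattice is a
fundamental polyhedron of the group generated by these reflections. We use two
known theorems.

\begin{itemize}
\item (Vinberg~\cite{V1}) Let $P$ be non-compact. If the squares of the weights
and the products of the weights along all cycles of $\Sigma$ are integers, then
the reflection group of $P$ is arithmetic and preserves a lattice of signature
$(d,1)$.
\item (Esselmann~\cite{Es}) If a lattice of signature $(d,1)$ has a chamber of
finite volume, then $d\le19$ or $d=21$.
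\end{itemize}

A lattice $M$ is {\it square-free} if $M\otimes\Z_p=M_0\oplus M_1(p)$ with
unimodular $M_0,M_1$ for every prime $p$. Let $m_0(p),m_1(p)$ be the ranks of
these constituents. The orthogonal group of any lattice is contained in that of
a square-free one. The {\it $p$-dual} $(M^*\cap p^{-1}M)(p)$ of a square-free
lattice has the same orthogonal group; the two constituents at $p$ are
interchanged, and the ranks and parities at the other primes are unchanged
(see~\cite{Al2}).

For $p=2$ let $n_i$ be the largest rank of an even summand of $M_i$. Thus
$n_i=m_i(2)$ if $M_i$ is even (or zero), and $n_i\ge m_i(2)-2$ if it is odd. Put
$$\kappa_i=n_i\ \text{ if $M_{1-i}$ is odd},\qquad
\kappa_i=n_i-2\ \text{ if $M_{1-i}$ is even}.$$
These numbers are even, and in all cases
\begin{equation}\label{cap}
\kappa_0+\kappa_1\ge\operatorname{rk}M-4.
\end{equation}
We call $M$ {\it normalized} if $\kappa_0\ge\kappa_1$ and $m_0(p)\ge m_1(p)$ for
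all odd $p$. This can be achieved by dualities.

\begin{lemma}\label{split}
Let $M$ be a square-free Lorentzian lattice of rank at least $11$, and let $E$
be one of $U$, $E_8$, $U\oplus A_2$, $U\oplus D_4$. Suppose that each nonzero
constituent $E_i$ of $E$ has rank less than $m_i(p)$ for odd $p$, and rank at
most $\kappa_i$ for $p=2$. Then $E$ is an orthogonal summand of $M$.
\end{lemma}

\begin{proof}
The lattice $M$ is unique in its genus~\cite[Ch.~15, \S9]{CS}, so it suffices
to split off $E$ at each prime. For odd $p$, a unimodular lattice splits off any
unimodular lattice of smaller rank. For $p=2$ the constituents of $E$ are even.
An even unimodular $\Z_2$-lattice is a sum of copies of $U$ and $A_2$, and
$U\oplus U\cong A_2\oplus A_2$. So $M_i$ splits off any such lattice of rank at
most $n_i-2$. If $M_{1-i}$ is odd, rank $n_i$ is also possible, since $U$ and
$A_2$ may be exchanged by the relations
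$U\oplus\langle2a\rangle\cong A_2\oplus\langle10a\rangle$ and
$U(2)\oplus\langle a\rangle\cong A_2(2)\oplus\langle5a\rangle$, where $a$ is a
unit.
\end{proof}

\section{Technical tools.}\label{tools}

In this section $d\ge18$ and $\Sigma$ has no dotted edges. By
Lemma~\ref{weights}, the nodes span a form $V_F$ of $V$ over
$F=\Q(\sqrt2,\sqrt3)$, and $V_F$ contains an isotropic vector. Fix a nontrivial
automorphism $\sigma$ of $F$. Then
\begin{equation}\label{conj}
\text{the $\sigma$-conjugate of the Gram matrix of a basis of $V_F$ is not definite.}
\end{equation}

\subsection{Balanced diagrams.}

An edge is {\it odd} if $\sigma$ changes the sign of its weight. A subdiagram is
{\it balanced} if each of its cycles has an even number of odd edges.
Semidefinite diagrams are balanced.

Let $X$ be a balanced subdiagram spanning $V$. There are signs $\varepsilon(x)$
with $\sigma(x,y)=\varepsilon(x)\varepsilon(y)(x,y)$ for $x,y\in X$. So
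$x\mapsto\varepsilon(x)x$ extends to a $\sigma$-semilinear involution $\tau$ of
$V_F$ with $(\tau u,\tau u')=\sigma(u,u')$. Call $u$ {\it pure} if
$\tau u=\pm u$. Any set of pure nodes is balanced.

For a node $y\notin X$ put $y_\pm=(y\pm\tau y)/2$. Since $(\tau y,\tau y)=2$ and
$(\tau y,x)=\pm(y,x)$ for $x\in X$, we have the following properties.

\begin{itemize}
\item[(P1)] $(y_+,y_-)=0$. For each $x\in X$, one of the products $(y_\pm,x)$ is
zero and the other is $(y,x)\le0$. If $Y\subset X$ is connected, then $Y\cup y$
is balanced if and only if one of $y_\pm$ is orthogonal to $Y$.
\item[(P2)] Let $T\subset X$ be elliptic, and let a prime denote the projection
to the orthogonal complement of $T$. Then $(y'_\pm,X)\le0$, because
$y'_\pm-y_\pm$ is a nonnegative combination of $T$. If $T\cup y$ is balanced,
then $(y'_+,y'_-)=0$.
\end{itemize}

For an elliptic diagram $T$, let $R(T)$ be the set of nodes $y$ such that
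$T\cup y$ is balanced. It contains $N(T)$.

\begin{lemma}\label{face}
If $|T|<d$ and $N(T)$ is balanced, then $R(T)$ is balanced.
\end{lemma}

\begin{proof}
Take $X=N(T)$. For $y\in R(T)\setminus T$ write $y=y'+\sum y^i$, where $y^i$ is
the projection to the span of the $i$-th component of $T$. All these summands
are pure. This is clear for $y\in X$. For $y\notin X$ the vectors $y^i$ are pure
by (P1), and $y'_\pm$ are orthogonal vectors of $K(T)$ by (P2). If both were
nonzero, they would be proportional and isotropic, and $y$ would belong to
$N(T)$. So one of them vanishes.

Write $\tau y'=\varepsilon(y)y'$ and
$\tau y^i=\varepsilon(y)\varepsilon_i(y)y^i$. For two different nodes
$y,z\in R(T)\setminus T$,
$$(y,z)-\varepsilon(y)\varepsilon(z)\,\sigma(y,z)
=2\sum_{\varepsilon_i(y)\ne\varepsilon_i(z)}(y^i,z^i).$$
The left side is $0$ or $2(y,z)\le0$, while $(y^i,z^i)>0$ whenever both vectors
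are nonzero. Hence all nodes joined to the $i$-th component have the same sign
$\varepsilon_i$. Multiply $\tau$ by $\varepsilon_i$ on the span of this
component. Then all nodes of $R(T)$ become pure.
\end{proof}

\subsection{Twisted components of cusps.}

Let $\Pi$ be a cusp. A ball $x$ is {\it balanced on} $\Pi_i$ if $\Pi_i\cup x$ is
balanced. The component $\Pi_i$ is {\it twisted} if no ball is balanced on it.

We have $\sigma\ell_i(x)=\sum\pm a_tw(x,t)$, and the signs of the nonzero terms
agree exactly when $x$ is balanced on $\Pi_i$. So
$\beta_i(x)=|\sigma\ell_i(x)|/\ell_i(x)\le1$, with equality exactly in this
case. The quotient $\beta_i(x)/\beta_j(x)$ does not depend on $x$. A ball that
is not balanced on $\Pi_i$ is joined to at least two of its nodes and satisfies
\begin{equation}\label{small}
\ell_i(x)\ge1+\sqrt2,\qquad r_x\le2-\sqrt2\ \text{ in the standard scale of }\Delta_i.
\end{equation}

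\begin{lemma}\label{cusp}
{\rm(a)} A ball balanced on some component is balanced on every component that
is not twisted.

{\rm(b)} If no component is twisted and $X$ is a balanced subdiagram containing
a component, then $X\cup\Pi$ is balanced.

{\rm(c)} Let two different balls $x,z$ have equal levels, and let $x$ be
balanced on all components of types other than $\wt A_1,\wt A_2$. Then $\sigma$
fixes $w(x,z)$ and all products $w(x,t)w(z,t)$, $t\in\Pi$.
\end{lemma}

\begin{proof}
(a) If $\beta_j(y)=1$ and $\beta_i(x)=1$, then
$\beta_i(y)=\beta_i(x)/\beta_j(x)\ge1$.

(b) By (a), the balls of $X$ are balanced on all components. Fix one of them,
$x$. The diagram $\Pi\cup x$ is balanced and spans $V$; take its involution
$\tau$. For another ball $y\in X$, one of $y_\pm$, say $y_-$, is orthogonal to
$\Pi_1$. By \eqref{null} it is a multiple of $\delta_1$. As $(y_+,y_-)=0$ and
$(y_+,\delta_1)\ne0$, we get $y_-=0$. So all nodes of $X\cup\Pi$ are pure.

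(c) By \eqref{dist}, $2w(x,z)+4=\sum s_i$, where
$s_i=\ell_i(x)^2|c_i(x)-c_i(z)|^2$. Suppose $x$ is balanced on $\Pi_i$. Then so
is $z$, and $\sigma$ multiplies all the numbers $a_tw(x,t)$, $a_tw(z,t)$,
$t\in\Pi_i$, by the same sign. So it fixes $s_i$ and the products in question.
For $\wt A_1$ and $\wt A_2$ the simplex is regular, and $s_i$ is a positive
rational multiple of $\sum_t(w(x,t)-w(z,t))^2$. Hence $s_i-\sigma s_i\le0$, with
equality only if $\sigma$ fixes all the products. It remains to note that
$w(x,z)-\sigma w(x,z)\ge0$.
\end{proof}

\begin{lemma}\label{mult}
In a non-simple cusp, a component containing a multiple edge is not twisted.
\end{lemma}

\begin{proof}
Suppose such a component $\Pi_1$ of rank $n$ is twisted. Let $v$ be a special
node and $T=\Pi_1\setminus v$. Every ball in the floor of $T$ is joined to $v$
and is a good neighbor of $T$. This rules out $\wt F_4$ and $\wt G_2$. So
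$\Pi_1=\wt B_n$ or $\wt C_n$, and $T=B_n$.

Suppose first that $\dim C'\ge9$. For a good neighbor of $B_n$ we have
$|\xi|^2\ge1$, so by Lemma~\ref{slice}(b) the floor has several balls. Two good
neighbors of $B_n$ span an elliptic diagram with it only if $n=2$ and they are
joined to different nodes. Thus $\Pi_1=\wt C_2$ is a path $v,t,v'$, and some
ball $x$ has $w(x,v')=1$, $w(x,t)=0$ and $w(x,v)\in\{\sqrt2,\sqrt3\}$. Apply
Lemma~\ref{slice}(a) at $\bar v'$, with $y$ in the floor of $\{v,t\}$; this
floor does not contain $x$. The ball $y$ is joined to just one of $v,t$, by a
simple edge. Hence
$$|\xi|^2\le3,\qquad(\xi,\eta)\ge1,\qquad
\ell_1(x)\ge1+\sqrt2,\qquad\ell_1(y)\le2+\sqrt2.$$
The lemma gives $3-\sqrt2\ge2$, which is false.

Therefore $\dim C'\le8$ and $n\ge9$. A ball in the floor of
$\Pi_1\setminus v_0$ is joined in $\Pi_1$ only to $v_0,v_1$. A ball in the floor
of $\Pi_1\setminus v_n$ is joined only to $v_{n-1},v_n$. The squared distance
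between their centers is at least $(n-2)/4\ge7/4>4(2-\sqrt2)^2$. This
contradicts \eqref{dist} and \eqref{small}.
\end{proof}

\begin{lemma}\label{A1}
If all twisted components of a cusp have type $\wt A_1$, then there are none.
\end{lemma}

\begin{proof}
Let $\Pi_1=\{a,b\}$ be twisted, and call $(w(x,a),w(x,b))$ the type of a ball
$x$. Both entries are nonzero, and $\sigma$ changes the sign of exactly one of
them. The floor of $\{a\}$ consists of the balls with $w(x,a)<2$. Here
$|\xi|^2\ge1/2$ and $\dim C'\ge16$, so by Lemma~\ref{slice}(b) this floor has
several balls. Each of them forms an elliptic path of order $3$ with $a$ and
another one. Hence no ball has $w(x,a)=\sqrt3$, and some ball has $w(x,a)=1$.
The same holds for $b$.

It follows that $\sigma\sqrt2=-\sqrt2$, that every type is $(1,\sqrt2)$ or
$(\sqrt2,2)$ up to order, and that there are balls $x,z$ of types $(1,\sqrt2)$
and $(\sqrt2,1)$. In particular $\beta_1$ is constant, and hence so is each
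$\beta_i$. So $x$ is balanced on every component that is not twisted. By
Lemma~\ref{cusp}(c), $\sigma$ fixes $w(x,a)w(z,a)=\sqrt2$, a contradiction.
\end{proof}

\begin{lemma}\label{C}
No cusp has the form $\wt C_n$, or $\wt C_n\sqcup\wt C_m$ with $n\ge m\ge4$.
\end{lemma}

\begin{proof}
The total rank is at least $17$, so $n\ge9$. Delete $v_0$ from each component.
This gives an edge of $P$ with diagram $B_n$ or $B_n\sqcup B_m$. Let $x$ be a
ball passing through its other end; if that end is ideal, take $x$ in the
component containing $B_n$. In each component of the given cusp, let $v_j$ be
the last node joined to $x$. By the lists of elliptic and parabolic diagrams,
the numbers $j$ add up to at most $2$, and $j\le1$ for $\wt C_m$. Define a ball
$y$ and numbers $j'$ in the same way from the opposite ends of the components.

We may assume $r_y\le r_x=\sqrt2$. In this scale a component of rank $n_i$
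contributes at least $\ell_i(x)^2(n_i-j-j')/2$ to $|c_x-c_y|^2$. If $r_y\le1$,
the total is at least $13/2>(1+\sqrt2)^2$, contrary to \eqref{dist}.

Let $r_y>1$. If $j>0$ then $\ell_i(x)\ge\sqrt2$. If $j'>0$ then
$\ell_i(x)=\ell_i(y)r_y/\sqrt2>1$, so again $\ell_i(x)\ge\sqrt2$. Since
$n_i-j-j'\ge n_i/2$, every component contributes at least $n_i/2$. The total is
at least $17/2>8$, again contrary to \eqref{dist}.
\end{proof}

\section{Proof of Theorems~A and~B.}\label{proof}

In Sections~\ref{edges} and~\ref{faces} we keep the assumptions of
Section~\ref{tools} and show that $\Sigma$ is balanced. We start from edges of
$P$ and pass to larger faces. This proves Theorem~B. In Section~\ref{refl} we
exclude the resulting lattices when parallel facets are forbidden as well.

Let $\T$ be the set of elliptic subdiagrams of order less than $d$ all of whose
components have type $B_k$ ($k\ge2$), $F_4$ or $G_2$; it includes the empty
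diagram. Call $T\in\T$ {\it regular} if $R(T)$ is balanced. As
$R(\varnothing)=\Sigma$, it suffices to show that every $T\in\T$ is regular.

Suppose not. Choose a non-regular $T\in\T$ with the largest number of components
$G_2$, and among these one of the largest order. By Lemma~\ref{face}, $N(T)$ is
not balanced.

\subsection{Edges.}\label{edges}

\begin{prop}
The face $P(T)$ is not an edge with two finite ends.
\end{prop}

\begin{proof}
Otherwise $N(T)=T\cup\{y,z\}$ is a basis of $V_F$. A good neighbor of $T$ is
joined to a single component, of type $B_k$, by a single simple edge. It is
joined either to the end node $t$ that gives $B_{k+1}$ or, if $k\le3$, to the
other end node $h$. Since $N(T)$ has an unbalanced cycle, $y$ and $z$ are joined
to the same component $T^1=B_k$ and to each other. Put $w=w(y,z)$.

Let $-\omega_y,-\omega_z$ be the projections of $y,z$ to the span of $T^1$. We
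have $|\omega_t|^2=1$, $|\omega_h|^2=k/2$ and $(\omega_t,\omega_h)=1/\sqrt2$.
The conjugate Gram matrix of $N(T)$ is positive definite if
$$\bigl(w-(\omega_y,\omega_z)\bigr)^2<(2-|\omega_y|^2)(2-|\omega_z|^2).$$
If $y,z$ are joined to the same node, then $w\in\{\sqrt2,\sqrt3\}$ and this
inequality holds, contrary to \eqref{conj}. So we may assume that $y$ is joined
to $t$, $z$ is joined to $h$, and $k\le3$. For $w=1$ the inequality holds again.
For $w=\sqrt2$ the cycle is balanced.

Let $w=\sqrt3$. Then $T'=(T\setminus T^1)\cup\{y,z\}$ belongs to $\T$ and has
more components $G_2$ than $T$, so it is regular. But $N(T)\subset R(T')$, a
contradiction.

Let $w=2$; then $\sigma\sqrt2=-\sqrt2$. Consider the cusp with component
$\{y,z\}$. It contains $T\setminus T^1$, which has order at least $d-4$. So its
components without multiple edges have total rank at most $3$, and they are of
type $\wt A_1$ or $\wt A_2$. The balls $t,h$ have level $1$ on $\{y,z\}$ and are
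balanced on it. By Lemmas~\ref{mult} and~\ref{cusp}(a), we may apply
Lemma~\ref{cusp}(c) to them. If $k=2$, it says that $\sigma$ fixes
$w(t,h)=\sqrt2$. If $k=3$, the middle node $s$ of $T^1$ lies in the cusp, and
$\sigma$ fixes $w(t,s)w(h,s)=\sqrt2$. Both are false.
\end{proof}

\begin{prop}
The face $P(T)$ is not an edge with an ideal end.
\end{prop}

\begin{proof}
Let $\Pi$ be the cusp at this end, and let $Y$ be the set of nodes outside $T$
at the other end, so that $N(T)=\Pi\cup Y$. Each component of $\Pi$ has exactly
one node outside $T$ and contains a multiple edge. The same is true at the other
end if it is ideal.

Suppose $\Pi$ is simple. By Lemma~\ref{C}, $\Pi=\wt B_n$ with $n\ge17$, and we
may assume $T=\Pi\setminus v_0$. Then $Y$ is a single ball $y$. It is not
balanced on $\Pi$, so $r_y\le2-\sqrt2$, and it is joined in $\Pi$ only to nodes
among $v_0,v_1,v_2$. A ball $z$ containing $\bar v_n$ is joined only to nodes
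among $v_{n-2},v_{n-1},v_n$, so $r_z\le1$. Hence
$$|c_y-c_z|^2\ge(n-4)/4\ge13/4>(3-\sqrt2)^2,$$
contrary to \eqref{dist}.

So $\Pi$ is not simple, and by Lemma~\ref{mult} it has no twisted component.
Suppose some $y\in Y$ is balanced on a component of $\Pi$. Then $\Pi\cup y$ is
balanced by Lemma~\ref{cusp}(b). If $Y\ne\{y\}$, the other end is a non-simple
cusp, and $\Pi\cup y$ contains one of its components. The same two lemmas then
show that $\Pi\cup Y$ is balanced. In both cases we have a contradiction.

Thus each $y\in Y$ is joined to $T\cap\Pi_i$ for every $i$. A connected
semidefinite diagram with two multiple edges has type $\wt C$. Hence $\Pi$ has
two components, and the other end is a cusp each of whose components is of type
$\wt C$ and contains two components of $T$. As $T$ has at most four components,
this contradicts Lemma~\ref{C}.
\end{proof}

\subsection{Faces of larger dimension.}\label{faces}

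We now know that $|T|\le d-2$. Let $\Phi$ consist of $T$ and the nodes giving
the facets of $P(T)$.

\begin{prop}\label{Phi}
The diagram $\Phi$ is not balanced.
\end{prop}

\begin{proof}
Suppose it is, and let $\Pi\supset T$ be a cusp. A component of $\Pi$ with at
least two nodes outside $T$ lies in $\Phi$. There is such a component, since
$|T|\le d-2$. Every component without multiple edges is of this kind, and it is
not twisted because $\Phi$ contains a ball. If $\Pi\not\subset\Phi$, then $\Pi$
is not simple, and its other components are not twisted by Lemma~\ref{mult}. So
Lemma~\ref{cusp}(b) allows us to add the cusps containing $T$ to $\Phi$ one at a
time, keeping it balanced. The result is $N(T)$, a contradiction.
\end{proof}

\begin{prop}\label{up}
Either $T$ has a good neighbor, or $|T|\le d-3$ and $T^\perp$ has a multiple
edge.
\end{prop}

\begin{proof}
Suppose $T$ has no good neighbors. Then $\Phi=T\cup T^\perp$, so $T^\perp$ is
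not balanced and has a multiple edge. Suppose $|T|=d-2$. Then $P(T)$ is a
polygon without divergent sides, hence a triangle, and $T^\perp$ is an
unbalanced cycle of order $3$.

If $T^\perp$ has no bold edge, let $\alpha\ge\beta\ge\gamma$ be the angles of
the triangle. They belong to $\{\pi/3,\pi/4,\pi/6\}$. The triple
$(\pi/3,\pi/6,\pi/6)$ is balanced, so $\alpha<\beta+\gamma$. Up to signs of the
vectors, the conjugate Gram matrix of $T^\perp$ is that of a spherical triangle
with angles $\pi-\alpha,\beta,\gamma$. This contradicts \eqref{conj}.

Let $T^\perp=\{a,b,x\}$ with $ab$ bold. In the cusp with component $\{a,b\}$,
every other component contains a multiple edge and has just one node outside
$T$. So $x$ is balanced on those components. By Lemmas~\ref{mult} and~\ref{A1}
no component is twisted. By Lemma~\ref{cusp}(a), $x$ is balanced on $\{a,b\}$, a
contradiction.
\end{proof}

If $T$ has a good neighbor $z$, put $T'=T\cup z$. Otherwise put $T'=T\cup e$,
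where $e\subset T^\perp$ is a multiple edge. By the choice of $T$, the diagram
$T'\in\T$ is regular. So $R=R(T')$ is balanced and spans $V$. It is a maximal
balanced subdiagram, because $T'\cup y$ is unbalanced for $y\notin R$.

\begin{prop}\label{notw}
Let $\Pi_0\subset R\cap T^\perp$ be a connected parabolic diagram without
multiple edges. Then its cusp $\Pi$ is contained in $R$.
\end{prop}

\begin{proof}
Note that $T\subset\Pi$. By Lemma~\ref{cusp}(b) and the maximality of $R$, it
suffices to show that $\Pi$ has no twisted component. A component lying in $R$
is not twisted, since $R$ contains a ball. In view of Lemmas~\ref{mult}
and~\ref{A1}, we need only exclude a twisted component $\Pi_1\not\subset R$ of
rank $n\ge2$ without multiple edges. It lies in $T^\perp$. If $T$ has a good
neighbor then $T^\perp\subset R$, so we may assume that $T$ has none.

Since $\Pi_0$ and $\Pi_1$ avoid $T$, we have $|T|+n\le d-2$. Hence $T\cup e$ is
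regular for every multiple edge $e\subset T^\perp$. A node of $T^\perp$ joined
to at most one end of $e$ lies in $R(T\cup e)$. Therefore:
\begin{itemize}
\item[$(*)$] if $Z\subset T^\perp$ is unbalanced and $e\subset T^\perp$ is a
multiple edge, then some node of $Z\setminus e$ is joined to both ends of $e$.
\end{itemize}

Let $v\in\Pi_1$ be special, and let $x$ belong to the floor of
$T\cup(\Pi_1\setminus v)$. Then $x\in T^\perp$, and $x$ is joined to $v$ and to
exactly one other node $t$ of $\Pi_1$. So $\Pi_1\cup x$ contains an unbalanced
cycle without chords, with a multiple edge at $x$. By $(*)$ this cycle is the
triangle $\{x,v,t\}$. As $(\Pi_1\setminus v)\cup x$ is elliptic, this forces
$\Pi_1=\wt A_n$.

The weights of the triangle are not $1,1,\sqrt2$. Otherwise let $e$ be its
multiple edge and $y$ its third node. Use the involution of $X=R(T\cup e)$, and
project to the orthogonal complement of $T\cup e$. Each of $y_\pm$ is joined
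with weight $1$ to one end of $e$ and is orthogonal to $T$. So their projections
to the span of $e$ have norm $1$ and product $1/\sqrt2$. Hence
$(y'_+,y'_+)+(y'_-,y'_-)=0$ and $(y'_+,y'_-)\ne0$. By (P2) both vectors lie in
$K(T\cup e)$, so $y'_+$ is an ideal vertex of this face. Its cusp lies in $X$,
and $(y_+,y'_+)=0$. By \eqref{null}, $y_+$ is orthogonal to $e$, which is false.

Thus the pair $(w(x,v),w(x,t))$ is $(\sqrt3,1)$, $(\sqrt3,\sqrt2)$ or
$(2,\sqrt2)$. All nodes of $\wt A_n$ are special, so the same description holds
for each choice of $v$.

If $n\ge4$, choose $v'\in\Pi_1$ such that neither $v'$ nor its two neighbors
belong to $\{v,t\}$. A ball $y$ in the floor of $T\cup(\Pi_1\setminus v')$ has a
multiple edge $e$ to one of these three nodes. This edge and $Z=\{x,v,t\}$
violate $(*)$.

If $n\le3$, apply Lemma~\ref{slice}(a) at $\bar t$. The point considered there
lies in the walls of $T\cup(\Pi_1\setminus t)$, so we can take $y$ in the floor
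of this diagram, and then $y\ne x$. Put $w=w(x,v)$. The fundamental weights at
the end nodes of $A_n$ have norm at most $3/4$ and products at least $1/4$.
Hence $|\xi|^2\le3w^2/4$ and $(\xi,\eta)/\ell_1(y)\ge w/(4+4\sqrt3)$, and the
lemma gives
$$\frac{3w^2}4-\frac{w\,(w+w(x,t))}{2+2\sqrt3}\ge2.$$
This fails for all three pairs.
\end{proof}

The last step adapts the proof of Vinberg's criterion for finite volume.

\begin{proof}[Proof of Theorem~B]
Put $X=R\cap\Phi$ and $K_X=\{u:\ (u,T)=0,\ (u,X)\le0\}$. The cone $K(T')$ is cut
out in its span by the facets of $P(T)$ that meet the closure of $P(T')$. These
lie in $N(T')\cap\Phi\subset X$. So $X$ spans $V$, and $K_X$ contains no line.
Some nonnegative combination of $X$ is timelike and future-directed, so $K_X$
contains no nonzero vector of the closed past cone.

By Prop.~\ref{Phi} there is a node $y\in\Phi\setminus R$. Use the involution of
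$R$. By (P2), the projections $y'_\pm$ to the orthogonal complement of $T$ lie
in $K_X$ and are orthogonal. Their sum $y'$ is spacelike, hence so is one of
them. Therefore some extreme ray $u$ of $K_X$ is spacelike. The set $X_u$ of
nodes of $X$ orthogonal to $u$ spans the orthogonal complement of $u$, so it is
indefinite.

Suppose $X_u$ contains a good neighbor of $T$ or a multiple edge of $T^\perp$.
Adding it to $T$, we get an elliptic diagram $T''\subset X_u$. As $u$ is
spacelike, $|T''|<d$, so $T''\in\T$ is regular. We have $R\subset R(T'')$, and
equality holds by maximality. As above, the facets cutting out $K(T'')$ lie in
$X$. Hence $u\in K(T'')$, which is impossible for a spacelike vector.

So $X_u\setminus T$ is an indefinite subdiagram of $T^\perp$ without multiple
edges. It contains a connected parabolic diagram $\Pi_0$, whose cusp $\Pi$ lies
in $R$ by Prop.~\ref{notw}. The vector $u$ is orthogonal to $T$ and to the null
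vector of $\Pi$. A component of $\Pi$ with one node outside $T$ is therefore
orthogonal to $u$, and all the other components lie in $X$. By \eqref{null}, $u$
is isotropic, a contradiction.

We have shown that $\Sigma$ is balanced for every $\sigma$. So the product of
the weights along any cycle is rational, and hence an integer. The theorem now
follows from the theorems of Vinberg and Esselmann in Section~\ref{lattices}.
\end{proof}

\subsection{Reflective lattices.}\label{refl}

From now on $d\ge18$ and $P$ has no pair of disjoint facets. By the proof of
Theorem~B, its reflection group $W$ preserves a lattice of signature $(d,1)$.

\begin{prop}\label{FA}
If $W$ preserves a Lorentzian lattice $M$, then a chamber of $M$ has finite
volume and no pair of disjoint facets.
\end{prop}

\begin{proof}
The reflection group $W_M$ of $M$ contains $W$, and the index is finite because
$P$ has finite volume. The generators of $W$ and their pairwise products have
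finite order. So every action of $W$ on a tree has a fixed
point~\cite[I.6.5]{Se}, and the same is then true of $W_M$. Two disjoint facets
$s,t$ of the chamber would make $W_M$ a nontrivial amalgam of the subgroups
obtained by omitting $s$ and by omitting $t$. Such an amalgam acts on a tree
without a fixed point.
\end{proof}

So we may assume that $P$ is a chamber of a normalized square-free lattice $M$
of rank at least $19$. By \eqref{cap}, $\kappa_0\ge8$, and $m_0(p)\ge10$ for odd
$p$. By Lemma~\ref{split}, each of $U$ and $E_8$ is an orthogonal summand of $M$.
We denote by $e,f$ an isotropic basis of $U$ with $(e,f)=-1$.

\begin{prop}\label{p5}
For $p\ge5$ we have $m_1(p)\le1$.
\end{prop}

\begin{proof}
Write $M=U\oplus\Lambda$. If $m_1(p)\ge2$, there is a vector
$h\in\Lambda\cap p\Lambda^*$ with $(h,h)=2p+2p^2b$, $b\in\Z$. Then $h+pe+pbf$ is
a root of norm $2p$, while $f-e$ is a root of norm $2$. Every root is equivalent
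to the root of a facet. But $\Sigma$ is connected and its squared weights are
$1,2,3$, so the $p$-adic valuations of the norms of these roots all have the
same parity.
\end{proof}

Let $S$ be an orthogonal summand of a Lorentzian lattice, isometric to $A_2$,
$D_4$ or $E_8$. The roots lying in $S$ form a root system $G_2$, $F_4$ or $E_8$.
A suitable chamber has a face with this diagram. The diagram has no good
neighbors, and the face is a chamber of the complement of $S$.

In particular, write $M=E_8\oplus M'$, and let $Q$ be the corresponding face of
$P$. It is a chamber of $M'$ of dimension at least $10$, and its diagram
$\Sigma_Q$ is a subdiagram of $\Sigma$.

\begin{prop}\label{tight}
{\rm(a)} At any cusp of $Q$, the ratio of the levels of two balls of $Q$ is less
than $2$.

{\rm(b)} A subdiagram of $\Sigma_Q$ of type $G_2$, $F_4$ or $E_8$ lies in at
most one cusp of $Q$.
\end{prop}

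\begin{proof}
Let $\delta$ be an ideal vertex of $Q$. In $\Sigma$, the given diagram $E_8$ is
completed to $\wt E_8$ by a node $u=\mu\delta-\theta$, where $\theta$ is the
highest root and $\mu>0$. For a ball $y$ of $Q$, the weight
$w(u,y)=-\mu(\delta,y)$ is proportional to the level and belongs to
$\{1,\sqrt2,\sqrt3\}$. This proves (a).

Suppose that the subdiagram in (b) lies in the cusps of two ideal vertices
$\delta,\delta'$. It is completed there by nodes $v=\nu\delta-\eta$ and
$v'=\nu'\delta'-\eta'$, where $\eta,\eta'$ are dominant roots scaled to norm $2$.
So $(\eta,\eta')\in\{\sqrt2,\sqrt3,2\}$. Let $u'=\mu'\delta'-\theta$ be defined
like $u$. Then
$$w(u,v')\,w(u',v)=\mu\mu'\nu\nu'(\delta,\delta')^2
=\bigl(2+w(u,u')\bigr)\bigl((\eta,\eta')+w(v,v')\bigr).$$
The left side is $3$ or at most $\sqrt6$. The right side is $2\sqrt2$ or greater
than $3$.
\end{proof}

\begin{prop}\label{pyr}
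Let $M''$ be $M'$ or a lattice obtained from it by dualities. Suppose
$M''=U\oplus S\oplus\Lambda$, where $S$ is $A_2$, $D_4$ or $E_8$. Then the even
sublattice of $M''$ is $U\oplus E_8\oplus J$, where $J$ is one of $A_2$,
$A_1\oplus A_1$, $A_3$, $D_4$, $E_8$.
\end{prop}

\begin{proof}
The polytope $Q$ is a chamber of $M''$. Put $e$ at infinity and identify the
boundary with $(S\oplus\Lambda)\otimes\R$. For each $h\in S\oplus\Lambda$ of even
norm, the root $x_h=f+h+(\frac12(h,h)-1)e$ gives the ball of radius $\sqrt2$
centered at $h$. A root $y$ with $(y,e)=-m<0$ gives a ball of squared radius
$(y,y)/m^2\le2/m$. So no mirror is larger than $x_h$, and $x_h$ is a facet of
every chamber with vertex $e$ whose base contains $h$.

Choose $Q$ with $0\in C$, and put $x=x_0$. Every vertical mirror is parallel to
a mirror through $0$. So $0=(\bar v_1,\dots,\bar v_k)$ with all $v_i$ special,
and $x$ is joined in $\Pi$ only to the nodes $v_i$. The summand $S$ gives a
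component $\Pi_1$ of type $\wt G_2$, $\wt F_4$ or $\wt E_8$. The wall $v_1$ is at
distance $w(x,v_1)/\sqrt2$ from $0$. For $\theta\in S$ of norm $2$, the mirror of
$e-\theta$ is at distance $1/\sqrt2$. Hence $\ell_1(x)=w(x,v_1)=1$.

By Prop.~\ref{tight}(a), every ball $y$ has $\ell_1(y)<2$. So $y$ is joined in
$\Pi_1$ either to $v_1$ only, or by one simple edge to the opposite end of
$\wt G_2$ or $\wt F_4$. The second case would put $\Pi_1\setminus v_1$ into a
second cusp. Hence all centers lie in $\bar v_1\times C'$.

We claim that $x$ contains $\bar v_1\times C'$. Otherwise
$x\cup(\Pi\setminus\Pi_1)$ has a parabolic or Lann\'er subdiagram that contains
$x$ and is a tree. A parabolic one would give a second cusp containing
$\Pi_1\setminus v_1$. A Lann\'er one is a path with two multiple edges, one of
weight $\sqrt3$. No edge of $\Pi$ at a special node has this weight, so the edge
is $xv_i$ for some $i$. Then $\{v_1,x,v_i\}$ is a diagram $\wt G_2$ with
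coefficients $1,2,\sqrt3$. On it, the neighbor of $v_1$ in $\Pi_1$ has level $1$,
and the third node of the Lann\'er path has level at least $\sqrt6$. This
contradicts Prop.~\ref{tight}(a) and proves the claim.

By \eqref{dist}, no ball contains the center of another one. So $x$ is the only
ball of $Q$. It contains $C$, which means that
$$\sum_i\ell_i(x)^2\rho_i\le2.$$
There are at least two components. None is $\wt A_1$, so $\rho_i\ge2/3$, and the
total rank is at least $9$. The table in Section~\ref{cusps} now leaves only the
following possibility. There are two components, $x$ has level $1$ on both, one
is $\wt E_8$, and the other is one of
$$\wt A_2,\ \wt G_2;\qquad\wt C_2;\qquad\wt A_3,\ \wt B_3;\qquad
\wt B_4,\ \wt D_4,\ \wt F_4;\qquad\wt E_8.$$
Since $x$ is the only ball, the roots $x_h$ form one orbit of the group generated
by the reflections in the walls of $C$. So the even sublattice of
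$S\oplus\Lambda$ is the translation lattice of this group, which is
$E_8\oplus J$ with $J$ as stated.
\end{proof}

\begin{prop}\label{swap}
Let $M=S\oplus\dots\oplus S\oplus L$ with at least two copies of $S=D_4$ or
$E_8$. Choose $P$ with a face spanning $L\otimes\R$. Then every node joined to
the diagram of exactly one copy spans a parabolic diagram with it. Such nodes
exist, and $L$ is isotropic.
\end{prop}

\begin{proof}
Such a node exists because the face given by all copies but one has a connected
diagram. Write its root as $y=\omega+u$, where $\omega\in S$ and $u\in L$. The
vector $u$ lies in the cone of the face spanning $L\otimes\R$, so $(u,u)\le0$.
It is nonzero, and we must show that $(u,u)=0$.

Interchanging this copy of $S$ with another one gives a symmetry $g$ of $P$, and
$(y,gy)=(u,u)$. Put $n=(y,y)$. The weight $-2(u,u)/n$ is an integer less than
$2$. If it equals $1$, then $(\omega,\omega)=3n/2$, so $4$ divides $n$ because
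$S$ is even. But $2\omega/n\in S^*$ has norm $6/n$, and all norms in $S^*$ are
integers. So the weight is $0$.
\end{proof}

\begin{prop}\label{two}
The lattice $M'$ has an orthogonal summand $E_8$.
\end{prop}

\begin{proof}
Let $M''$ be a normalized lattice obtained from $M'$ by dualities. Its rank is at
least $11$. So it has $\kappa_0+\kappa_1\ge8$, $\kappa_0\ge4$ and $m_0(3)\ge6$.
By Prop.~\ref{p5}, no duality at a prime $p\ge5$ is involved.

If $M''$ has $m_1(3)\ge2$, then $U\oplus A_2$ splits off by Lemma~\ref{split},
and Prop.~\ref{pyr} gives $m_1(3)\le1$, a contradiction. So $M''$ has
$m_1(p)\le1$ for all odd $p$. As $M'$ has $m_0(3)\ge2$, no duality at $3$ is
involved either.

If $M''$ has $\kappa_1\ge2$, then $U\oplus D_4$ splits off, and $M''$ contains
$E_8$ by Prop.~\ref{pyr}. Otherwise $\kappa_0\ge8$, and $E_8$ splits off by
Lemma~\ref{split}. If $M''=M'$ we are done.

If not, $M'$ is the $2$-dual of $M''$, and $M=E_8\oplus E_8(2)\oplus L$. The
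genus of $E_8\oplus E_8(2)$ contains $D_4^{\oplus4}$ and the Barnes--Wall lattice
$BW_{16}$~\cite{SV}, and $M$ is unique in its genus. So
$M\cong D_4^{\oplus4}\oplus L$, and by Prop.~\ref{swap} there is a primitive
isotropic vector $\delta\in L$. Also $M\cong BW_{16}\oplus L$, so $BW_{16}$ is an
orthogonal summand of $\delta^\perp/\Z\delta$. It is indecomposable and has no
roots. Hence every reflection of $\delta^\perp/\Z\delta$ acts trivially on it,
and the mirrors through $\delta$ do not have rank $d-1$. This is impossible,
since every rational isotropic line is an ideal vertex of a chamber when the
chambers have finite volume.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Prop.~\ref{two}, $M=E_8\oplus E_8\oplus L$ and $M'=E_8\oplus L$. Let
$T\subset\Sigma_Q$ be the diagram of the second copy of $E_8$. By
Propositions~\ref{swap} and~\ref{tight}(b), exactly one node $v$ of $\Sigma_Q$ is
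joined to $T$. Its root is $\delta-\theta$, with $\delta\in L$ isotropic and
$\theta$ the highest root. In $Q$, take a ball $x$ in the floor of the subdiagram
$D_8$ of $T\cup v=\wt E_8$. It is orthogonal to $T$ and is joined to $v$ by a
simple edge. So $x\in L$ has norm $2$ and $(x,\delta)=-1$. Thus $x$ and $\delta$
span a summand $U$ of $L$.

By Prop.~\ref{pyr}, the even sublattice of $M$ is
$M^{\rm ev}=U\oplus E_8\oplus E_8\oplus J$. By Prop.~\ref{FA}, its chambers have
finite volume and no disjoint facets.

Let $J'$ be the orthogonal complement of $J$ in $E_8$. Embed $J'$ into a Niemeier
lattice~\cite[Ch.~16]{CS} as in the table below, and let $\Lambda$ be its
orthogonal complement there.
$$\begin{array}{c|c|c|c|c}
J&J'&\text{Niemeier lattice}&\operatorname{rk}\Lambda&\text{vectors of norm $2$ in }\Lambda\\ \hline
A_2&E_6\subset E_7&A_{17}E_7&18&A_{17}\\
A_1\oplus A_1&D_6\subset D_7&A_{11}D_7E_6&18&A_{11}E_6\\
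A_3&D_5\subset D_6&D_6^4&19&D_6^3\\
D_4&D_4\subset D_5&A_7^2D_5^2&20&A_7^2D_5\\
E_8&0&\text{Leech}&24&\text{none}
\end{array}$$
The embeddings are primitive, because $J'$ has no proper even overlattice. So
$\Lambda$ has the same discriminant form as $J$, and
$M^{\rm ev}\cong U\oplus\Lambda$ by~\cite[Cor.~1.13.3]{Ni}.

The components of the cusp at $e$ correspond to the irreducible components of the
root system of $\Lambda$, which must have full rank. In the last row $\Lambda$
has no roots at all. In the other rows the vectors of norm $2$ span a hyperplane.
An irreducible component containing such a vector is spanned by its orbit, so it
lies in this hyperplane. All other components are orthogonal to the hyperplane.
Hence there is a component of rank $1$. It gives a subdiagram $\wt A_1$, that is,
a pair of parallel facets. This contradiction proves the theorem.
\end{proof}

\end{document}
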